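\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\newcommand{\scat}{\mathsf{sc}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\wem}{\mathsf{wem}}
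\newcommand{\start}{\mathsf{start}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Pointwise Suprema and Propositional Quantifiers]{Pointwise Suprema and the\\ Second Order Propositional Logic of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{complete Heyting algebra, propositional quantifier, pointwise supremum, Cantor--Bendixson derivative, $P$-frame}
\subjclass[2020]{03B20, 06D22; 03B45, 03D35, 54G10}

\begin{abstract}
Intuitionistic propositional logic with quantifiers over propositions has a natural interpretation in any frame, the quantifiers being read as infimum and supremum over all elements. We settle the question of whether the usual second order calculus is complete for this interpretation. It is not, and neither is any other sound effective calculus: the set of sentences valid in all frames is $\Sigma^1_1$-hard. The same is true of the sentences valid in all topological spaces. Non-axiomatizability was known for Kripke frames, by theorems of Kremer and Skvortsov.

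The difficulty is that a universal quantifier in a frame need not be computed pointwise. Following Ball, Hager, and Walters-Wayland, we take \emph{pointwise} to mean \emph{preserved by all morphisms}. The infimum which expresses L\"ob's principle turns out to be a pointwise supremum, and this supplies ordinal ranks in an arbitrary frame.

The lower bound holds for every class of frames which contains the topology of $\RR^4$, and for every class which contains the topologies of all $P$-spaces. Thus it holds for the completely regular frames, the metrizable spaces, the compact Hausdorff spaces, and the $P$-frames. It also transfers to modal logic with propositional quantifiers over complete modal algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A formula of intuitionistic propositional logic is provable iff it takes the value $\top$ in every frame, i.e., in every complete Heyting algebra. Since frames are complete, they also interpret quantifiers over propositions: $\forall p$ is the infimum and $\exists p$ the supremum as $p$ runs through the frame. The second order calculus $\mathrm{IPC}^2$, the logic of the polymorphic $\lambda$-calculus \cite{SU}, is sound for this interpretation. Is it complete? Failing that, can the valid sentences be axiomatized in some other way?

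The neighboring questions have been answered. The calculus is complete if the quantifiers may range over a designated family of propositions (Sobolev \cite{So}; Kremer \cite{K3} for spaces). If they range over all upsets of a Kripke frame, the valid sentences are not recursively enumerable (Skvortsov \cite{Sk}), and in fact form a set as complicated as full second order logic (Kremer \cite{K1}). Kremer \cite{K2} also proved non-axiomatizability for the modal logic $\mathbf{S4}$ with quantifiers over all \emph{subsets} of a topological space. None of this decides the matter for quantifiers over \emph{open} sets, or over the elements of a frame, because a larger class of models has fewer valid sentences and these might well be axiomatizable. That case is left open in \cite{K2,K3}, and to our knowledge it has remained open.

Our main result is Theorem \ref{Thm:main}. To each two-counter machine $M$ we attach a sentence $\Phi_M$, and we prove that $\Phi_M$ is valid in all frames iff it is valid in the topology of $\RR^4$ iff it is valid in all $P$-spaces iff $M$ has a run which returns to its initial state infinitely often. It follows that validity in frames is $\Sigma^1_1$-hard. So both of our questions have negative answers, and validity is not even arithmetical.

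In a Kripke frame an infimum is an intersection, and a quantified sentence can be checked one point at a time. In a general frame it cannot. A related distinction appears in the paper \cite{BHW} of Ball, Hager, and Walters-Wayland. They show that a supremum of real functions on a locale is pointwise precisely when it is context-free, meaning that all morphisms preserve it, and they examine such a supremum by embedding the frame in a boolean frame and working below a complement. We adopt their terminology, and we phrase the proof of Lemma \ref{Lem:descent} with such an embedding, though our proofs depend on none of their theorems. In a frame every supremum is context-free. We arrange that the one infimum whose exact value matters is also a supremum, and from the other universal quantifiers in the hypothesis of $\Phi_M$ we take nothing but instances.

It is also shown in \cite{BHW} that the real functions on a completely regular frame have all their existing suprema pointwise iff the frame is boolean, and all their existing countable suprema pointwise iff it is a $P$-frame. For our problem these two cases lie far apart. The logic of boolean frames is classical and decidable, while that of $P$-frames is $\Sigma^1_1$-hard.

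Several other ingredients are borrowed. The pointfree Cantor--Bendixson derivative is due to Simmons \cite{Si}. Its definition by a propositional quantifier, and the link between L\"ob's principle and scatteredness, come from the work of Esakia and his collaborators \cite{Es,EJP}. Playing L\"ob's principle against infinite operations is familiar from incompleteness proofs in modal logic \cite{Li}, the coding of counter machines by intuitionistic formulas is described in \cite{CZ}, and the coding of arithmetic by connected regions goes back to Grzegorczyk \cite{Gr}.

Here is the plan. Section \ref{Sec:prelim} fixes notation, and Section \ref{Sec:quant} reviews quantification in a frame. In Section \ref{Sec:pointwise} we use pointwise suprema to prove a descent lemma. Section \ref{Sec:machine} defines $\Phi_M$, states the main theorem, and proves the half of it which concerns arbitrary frames. The countermodels occupy Section \ref{Sec:counter}, and the consequences are drawn in Section \ref{Sec:apps}.

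\section{Preliminaries}\label{Sec:prelim}

We write $\bot$ and $\top$ for the bounds of a frame $L$, $a\to b$ for its Heyting implication, and $a^*\equiv a\to\bot$. Frame morphisms preserve finite meets and all joins. Every frame admits a one-one morphism into a boolean frame \cite[II, 2.6]{Jo}.

The frame of open subsets of a space $X$ is $\OO X$. For a closed subset $F$ of a $T_1$ space, $F'$ is the set of its non-isolated points and $F^{(\alpha)}$ is the $\alpha$th iterate of this operation, with intersections at limit stages. The set $F$ is \emph{scattered} if some $F^{(\alpha)}$ is empty. A \emph{$P$-space} is a Tychonoff space in which countable intersections of open sets are open. Its topology is a \emph{$P$-frame}, i.e., a completely regular frame whose cozero elements are complemented.

A set of sentences is \emph{$\Sigma^1_1$-hard} if every $\Sigma^1_1$ subset of $\omega$ is many-one reducible to it. Such a set is not $\Pi^1_1$, and so is neither arithmetical nor recursively enumerable. For background see \cite{Jo,PP} on frames, \cite{SU} on $\mathrm{IPC}^2$, and \cite{Ro} on recursion theory. We work in ZFC.

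\section{A short account of quantification in a frame}\label{Sec:quant}

\subsection{Values of formulas}

Formulas are built from propositional variables and $\bot$ by means of $\wedge$, $\vee$, $\to$, $\forall p$, and $\exists p$; the connectives $\neg$ and $\leftrightarrow$ are the usual abbreviations. Once the free variables have been assigned elements of a frame $L$, every formula has a value in $L$, the clauses for the quantifiers being
\[
\forall p\,\varphi(p)=\bigwedge_{a\in L}\varphi(a),\qquad
\exists p\,\varphi(p)=\bigvee_{a\in L}\varphi(a).
\]
We do not distinguish a formula from its value in the notation. A sentence is \emph{valid} in $L$ if its value is $\top$, and $\Log\mathcal K$ is the set of sentences valid in every member of a class $\mathcal K$ of frames.

\begin{remarks}\label{Rem:values}
Three standard facts will be used.
\begin{enumerate}
\item The formula $\forall\vec p\,(\varphi\to\psi)$ has value $\top$ iff $\varphi(\vec a)\le\psi(\vec a)$ for all $\vec a$. In $\OO X$, a point lies in $a\to b$ iff it has a neighborhood $U$ with $U\cap a\subseteq b$.
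\item The open quotient $a\mapsto a\wedge u$ of $L$ onto ${\downarrow}u$ preserves all joins, all meets, and implication. Hence a sentence valid in $L$ is valid in ${\downarrow}u$.
\item The usual second order definitions of $\bot$, $\wedge$, $\vee$, and $\exists$ in terms of $\to$ and $\forall$ are correct in every frame.
\end{enumerate}
\end{remarks}

\subsection{The derivative}

Put
\[
\nabla x\equiv\forall y\,\bigl(y\vee(y\to x)\bigr).
\]
The next lemma is known \cite{Si,Es}; the proof is short enough to include.

\begin{lemma}\label{Lem:nabla}
Let $h$, $x$, and $x'$ be elements of a frame.
\begin{enumerate}
\item $x\le\nabla x$ and $\nabla(x\wedge x')=\nabla x\wedge\nabla x'$.
\item If $h\wedge x\le x'$ then $h\wedge\nabla x\le\nabla x'$.
\item If $F$ is closed in a $T_1$ space $X$ then $\nabla(X\smallsetminus F)=X\smallsetminus F'$ in $\OO X$.
\end{enumerate}
\end{lemma}

\begin{proof}
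(1) We have $x\le y\to x$, and the map $x\mapsto y\vee(y\to x)$ preserves binary meets.

(2) By (1), $h\wedge\nabla x\le\nabla h\wedge\nabla x=\nabla(h\wedge x)\le\nabla x'$.

(3) Let $x\equiv X\smallsetminus F$. Suppose $U$ is open and $U\cap F=\{z\}$. If an open set $y$ omits $z$ then $U\cap y\subseteq x$, so $z\in y\to x$. Thus the open set $X\smallsetminus F'$ is contained in every $y\vee(y\to x)$. On the other hand, a point $z\in F'$ lies in neither $y$ nor $y\to x$ when $y=X\smallsetminus\{z\}$.
\end{proof}

\section{Pointwise suprema and descent}\label{Sec:pointwise}

\subsection{An infimum which is a pointwise supremum}

We carry the final definition of \cite{BHW} over from lattice-ordered groups to frames.

\begin{definition}
A supremum or infimum in a frame $L$ is \emph{pointwise} if every frame morphism out of $L$ preserves it.
\end{definition}

All suprema are pointwise, but the infima denoted by universal quantifiers often are not. In $\OO\RR$, for instance, $\forall p\,(p\vee\neg p)$ has value $\bot$, whereas the booleanization map $a\mapsto a^{**}$ takes each $a\vee a^*$ to $\top$. So to know that such an infimum is large is, in general, to know less than one would in a Kripke frame.

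The following formula, a form of L\"ob's principle, is better behaved. Put
\[
\scat(e)\equiv\forall p\,\bigl(((e\vee\nabla p)\to p)\to p\bigr).
\]
For $e\in L$ define $e_0\equiv e$, $e_{\alpha+1}\equiv\nabla e_\alpha$, and $e_\lambda\equiv\bigvee_{\alpha<\lambda}e_\alpha$ for limit ordinals $\lambda$. This sequence is increasing, and hence eventually constant.

\begin{proposition}\label{Prop:sc}
In any frame, $\scat(e)=\bigvee_\alpha e_\alpha$. Consequently $\theta(\scat(e))=\bigvee_\alpha\theta(e_\alpha)$ for every frame morphism $\theta$.
\end{proposition}

\begin{proof}
Let $e_\infty\equiv\bigvee_\alpha e_\alpha$. Since $e\vee\nabla e_\infty=e_\infty$, the instance $p=e_\infty$ shows that $\scat(e)\le e_\infty$. For the converse fix $p$ and put $g\equiv(e\vee\nabla p)\to p$. We prove by induction that $g\wedge e_\alpha\le p$. This is clear for $\alpha=0$, and it passes through limits by the frame law. If it holds for $\alpha$ then Lemma \ref{Lem:nabla}(2) gives $g\wedge e_{\alpha+1}\le g\wedge\nabla p\le p$. Therefore $e_\infty\le g\to p$.
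\end{proof}

\subsection{The descent lemma}

Proposition \ref{Prop:sc} allows us to assign ordinal ranks as though the frame had points.

\begin{lemma}\label{Lem:descent}
Let $h\le\scat(e)$, and let $d_k\ge e$ for $k\in\omega$. Suppose that
\begin{enumerate}
\item $h\wedge d_{k+1}\le d_k$ for all $k$, and
\item $h\wedge\nabla d_{k+1}\le d_k$ for infinitely many $k$.
\end{enumerate}
Then $h\le d_0$.
\end{lemma}

\begin{proof}
Suppose $h\nleq d_0$. Let $\theta$ be a one-one morphism into a boolean frame, and put $b_k\equiv\theta(h)\wedge\theta(d_k)^*$. Then $\bot<b_0$, and $b_k\le b_{k+1}$ by (1). By Proposition \ref{Prop:sc} we have $b_k\le\bigvee_\alpha\theta(e_\alpha)$, so there is a least ordinal $\alpha_k$ with $b_k\wedge\theta(e_{\alpha_k})>\bot$. Evidently $\alpha_{k+1}\le\alpha_k$. The ordinal $\alpha_k$ is not $0$ because $e\le d_k$, and it is not a limit because the suprema defining the $e_\lambda$ are pointwise.

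Let $k$ be as in (2), and write $\alpha_{k+1}=\beta+1$. From $b_{k+1}\wedge\theta(e_\beta)=\bot$ and the injectivity of $\theta$ we get $h\wedge e_\beta\le d_{k+1}$. By Lemma \ref{Lem:nabla}(2),
\[
h\wedge e_{\beta+1}\le h\wedge\nabla d_{k+1}\le d_k.
\]
Thus $b_k\wedge\theta(e_{\beta+1})=\bot$, which means that $\alpha_k>\alpha_{k+1}$. A non-increasing sequence of ordinals cannot drop infinitely often.
\end{proof}

\section{The sentence of a machine}\label{Sec:machine}

\subsection{Recurrent machines}

A \emph{machine} $M$ consists of a finite set of states, an initial state $s_0$, and a finite set of instructions $(s,i,\sigma,s')$, where $s$ and $s'$ are states, $i\in\{1,2\}$, and $\sigma\in\{+,-,0\}$. A \emph{configuration} is a triple $(s,n_1,n_2)$ with $n_1,n_2\in\omega$. In such a configuration the instruction $(s,i,\sigma,s')$ changes the state to $s'$ and acts on counter $i$ as follows. If $\sigma$ is $+$ it adds one. If $\sigma$ is $-$ it subtracts one, and is available only when $n_i>0$. If $\sigma$ is $0$ it does nothing, and is available only when $n_i=0$. Several instructions may be available at once.

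We write $c\rightsquigarrow c'$ if some instruction leads from $c$ to $c'$, and we put $c_0\equiv(s_0,0,0)$. The machine is \emph{recurrent} if some infinite run starting at $c_0$ enters the state $s_0$ infinitely often.

\begin{theorem}[\cite{AH}; see also \cite{HPS}]\label{Thm:rec}
The set of recurrent machines is $\Sigma^1_1$-hard.
\end{theorem}

The reason is that a machine can guess an immediate extension of the current node of a recursive tree, and return to $s_0$ only after checking that the new node belongs to the tree. It is then recurrent iff the tree has an infinite branch.

\begin{lemma}\label{Lem:rank}
If $M$ is not recurrent then there is a function $\rk$ from the configurations reachable from $c_0$ to the countable ordinals such that $c\rightsquigarrow c'$ implies $\rk c'\le\rk c$, with strict inequality when the state of $c'$ is $s_0$.
\end{lemma}

\begin{proof}
Write $c'\prec c$ if $c'$ has state $s_0$ and a run of positive length leads from $c$ to $c'$. On the reachable configurations $\prec$ is well founded, since $M$ is not recurrent. Put $\rk c\equiv\sup\{\rk c'+1:c'\prec c\}$, and note that $c\rightsquigarrow c'$ and $c''\prec c'$ imply $c''\prec c$.
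\end{proof}

\subsection{The sentence $\Phi_M$ and the main theorem}

Our formulas contain the following \emph{parameters}, which are simply free variables: $e$, a variable $u_s$ for each state $s$, and $a_i,a_i',b_i,b_i',o_i$ for $i=1,2$. Put $\wem(w)\equiv\neg w\vee\neg\neg w$, and
\begin{align*}
\set_i(x)&\equiv(a_i\vee a_i')\to(x\vee\neg x),\\
\zero_i(x)&\equiv\set_i(x)\wedge(x\leftrightarrow o_i),\\
\nxt_i(x,y)&\equiv\set_i(x)\wedge\set_i(y)\wedge\neg(y\wedge o_i)\\
&\qquad\wedge\bigl(b_i\to\wem((x\wedge a_i)\vee(y\wedge a_i'))\bigr)
\wedge\bigl(b_i'\to\wem((x\wedge a_i')\vee(y\wedge a_i))\bigr),\\
d_s(x,v)&\equiv e\vee\neg(u_s\wedge x\wedge v).
\end{align*}
In the intended models, $\set_i(x)$ says that $x$ codes a set of values of counter $i$, and $\nxt_i(x,y)$ says that $y$ codes the same set shifted by one. Let
\[
\step_i^+(x,y)\equiv\nxt_i(x,y),\quad
\step_i^-(x,y)\equiv\nxt_i(y,x),\quad
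\step_i^0(x,y)\equiv\zero_i(x)\wedge\zero_i(y).
\]
Finally, let $d_s^\sharp$ be $\nabla d_s$ if $s=s_0$, and $d_s$ otherwise.

\begin{definition}
The \emph{axioms} of $M$ are the formula $\scat(e)$, the two formulas
\begin{equation}\label{Eq:total}
\forall x\,\bigl(\set_i(x)\to(e\vee\exists y\,\nxt_i(x,y))\bigr),\qquad i=1,2,
\end{equation}
and, for each instruction $(s,i,\sigma,s')$, the formula
\begin{equation}\label{Eq:rule}
\forall x\,\forall y\,\forall v\,\Bigl(\bigl(\step_i^\sigma(x,y)\wedge\set_{3-i}(v)\wedge d_{s'}^\sharp(y,v)\bigr)\to d_s(x,v)\Bigr).
\end{equation}
Let $H_M$ be the conjunction of the axioms, and let
\[
\start\equiv\forall x\,\forall v\,\bigl((\zero_1(x)\wedge\zero_2(v))\to d_{s_0}(x,v)\bigr).
\]
The sentence $\Phi_M$ is the universal closure of $H_M\to\start$.
\end{definition}

The map $M\mapsto\Phi_M$ is computable. Since $d_s(x,v)$ is symmetric in $x$ and $v$, the two counters play symmetric roles.

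\begin{theorem}\label{Thm:main}
The following are equivalent for a machine $M$.
\begin{enumerate}
\item $M$ is recurrent.
\item $\Phi_M$ is valid in every frame.
\item $\Phi_M$ is valid in $\OO\RR^4$.
\item $\Phi_M$ is valid in $\OO X$ for every $P$-space $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is Proposition \ref{Prop:valid}, and (2) obviously implies (3) and (4). Proposition \ref{Prop:refute} yields the implication from (3) to (1) when combined with Proposition \ref{Prop:euclid}, and the implication from (4) to (1) when combined with Proposition \ref{Prop:pspace}.
\end{proof}

\subsection{Validity in an arbitrary frame}

In an arbitrary frame the formulas above need not have their intended meanings. No such meanings are used in the next proof.

\begin{proposition}\label{Prop:valid}
If $M$ is recurrent then $\Phi_M$ is valid in every frame.
\end{proposition}

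\begin{proof}
Assign to the parameters any elements of a frame $L$, and let $h$ be the value of $H_M$. We must show that $h\le\start$. For $x\in L$ define
\[
\nu^i_0(x)\equiv\zero_i(x),\qquad
\nu^i_{n+1}(x)\equiv\bigvee_{y\in L}\bigl(\nu^i_n(y)\wedge\nxt_i(y,x)\bigr),
\]
and note that $\nu^i_n(x)\le\set_i(x)$. For a configuration $c=(s,m,n)$ put
\[
d_c\equiv\bigwedge_{x,v\in L}\Bigl(\bigl(\nu^1_m(x)\wedge\nu^2_n(v)\bigr)\to d_s(x,v)\Bigr).
\]
Then $d_c\ge e$ and $d_{c_0}=\start$. Let $d_c^\sharp$ be $\nabla d_c$ if $s=s_0$, and $d_c$ otherwise.

We claim that $c\rightsquigarrow c'$ implies $h\wedge d_{c'}^\sharp\le d_c$. By symmetry we may suppose that the instruction is $(s,1,\sigma,s')$, with $c=(s,m,n)$ and $c'=(s',m',n)$. Fix $x,v\in L$. First observe that
\begin{equation}\label{Eq:witness}
h\wedge\nu^1_m(x)\le e\vee\bigvee_{y\in L}\bigl(\step_1^\sigma(x,y)\wedge\nu^1_{m'}(y)\bigr).
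\end{equation}
If $\sigma$ is $+$, this follows from \eqref{Eq:total} and the inequality $\nu^1_m(x)\wedge\nxt_1(x,y)\le\nu^1_{m+1}(y)$. If $\sigma$ is $-$, the supremum on the right is $\nu^1_m(x)$ by definition. If $\sigma$ is $0$ then $m=m'=0$, and we may take $y=x$.

Now fix $y\in L$ and put $g\equiv\nu^1_{m'}(y)\wedge\nu^2_n(v)$. By definition $g\wedge d_{c'}\le d_{s'}(y,v)$, and so, using Lemma \ref{Lem:nabla}(2) if $s'=s_0$, we have $g\wedge d^\sharp_{c'}\le d^\sharp_{s'}(y,v)$. Since $g\le\set_2(v)$, axiom \eqref{Eq:rule} gives
\[
h\wedge d_{c'}^\sharp\wedge\nu^2_n(v)\wedge\step_1^\sigma(x,y)\wedge\nu^1_{m'}(y)\le d_s(x,v).
\]
Take the supremum over $y$. In view of \eqref{Eq:witness} and the fact that $e\le d_s(x,v)$, we obtain
\[
h\wedge d_{c'}^\sharp\wedge\nu^1_m(x)\wedge\nu^2_n(v)\le d_s(x,v).
\]
As $x$ and $v$ were arbitrary, the claim follows.

Let $c_0\rightsquigarrow c_1\rightsquigarrow\cdots$ be a run which enters $s_0$ infinitely often. By the claim and Lemma \ref{Lem:nabla}(1), the elements $d_{c_k}$ satisfy the hypotheses of Lemma \ref{Lem:descent}. Hence $h\le d_{c_0}=\start$.
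\end{proof}

\section{Countermodels}\label{Sec:counter}

We first isolate what is needed to refute $\Phi_M$, and then find it in $\RR^4$ and in a $P$-space.

\subsection{Scaffolds}

Given sets $A^i_n$ and a subset $I\subseteq\omega$, we write $A^i_I\equiv\bigcup_{n\in I}A^i_n$ and $I+1\equiv\{n+1:n\in I\}$.

\begin{definition}
Let $\alpha<\omega_1$. An \emph{$\alpha$-scaffold} in a $T_1$ space $X$ consists of a closed scattered set $Z$ with $Z^{(\alpha)}\neq\emptyset$, together with open sets $A^i_n$ and $B^i_n$ for $i=1,2$ and $n\in\omega$, subject to the following conditions for each $i$.
\begin{enumerate}
\item[(S1)] The sets $A^i_n$ are pairwise disjoint, and $A^i_n\cup A^i_{n+1}$ is a dense subset of $B^i_n$.
\item[(S2)] For each $n$, every neighborhood of a point of $Z$ meets $B^i_n\cap\cl A^i_n\cap\cl A^i_{n+1}$.
\item[(S3)] If $U$ is a neighborhood of $z\in Z$, and $x$ and $x'$ are disjoint open sets which cover $U\cap A^i_\omega$, then $z$ has a neighborhood $V$ such that each $V\cap A^i_n$ is contained in $x$ or in $x'$.
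\item[(S4)] For any closed sets $Z_{m,n}\subseteq Z$, $m,n\in\omega$, there is an open set $u\subseteq A^1_\omega\cap A^2_\omega$ such that
\[
Z\cap\cl\bigl(u\cap A^1_I\cap A^2_J\bigr)=\cl\bigcup_{m\in I,\,n\in J}Z_{m,n}\qquad\text{for all }I,J\subseteq\omega.
\]
\end{enumerate}
\end{definition}

Given a scaffold, we interpret the parameters other than the $u_s$ in $\OO X$ as follows:
\[
e\equiv X\smallsetminus Z,\quad o_i\equiv A^i_0,\quad
a_i\equiv\bigcup_{n\text{ even}}A^i_n,\quad a_i'\equiv\bigcup_{n\text{ odd}}A^i_n,\quad
b_i\equiv\bigcup_{n\text{ even}}B^i_n,\quad b_i'\equiv\bigcup_{n\text{ odd}}B^i_n.
\]
An open set $x$ \emph{represents} $I\subseteq\omega$ for counter $i$ on an open set $V$ if $x\cap A^i_\omega\cap V=A^i_I\cap V$. It represents $I$ \emph{at} $z\in Z$ if it does so on some open neighborhood of $z$. By (S2) the point $z$ is in the closure of every $A^i_n$, so $I$ is then unique.

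\begin{lemma}\label{Lem:meaning}
Let $z\in Z$, and let $x$ and $y$ be open. With representation understood for counter $i$, the following hold.
\begin{enumerate}
\item $z\in\set_i(x)$ iff $x$ represents some set at $z$.
\item If $z\in\zero_i(x)$ then $x$ represents $\{0\}$ at $z$. Moreover $\zero_i(o_i)=X$.
\item $z\in\nxt_i(x,y)$ iff, for some $I$, $x$ represents $I$ and $y$ represents $I+1$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the index $i$. If $z\in\set(x)$ then $x$ and $x^*$ cover $U\cap A_\omega$ for some neighborhood $U$ of $z$, and (S3) shows that $x$ represents a set at $z$. Conversely, if $x$ represents a set on $V$ then each $V\cap A_n$ is an open set contained in $x$ or disjoint from it, so that $V\subseteq\set(x)$. This proves (1), and (2) follows at once.

For (3) we may assume, by (1), that $x$ and $y$ represent $I$ and $J$ on an open neighborhood $V$ of $z$. Then $z\in\neg(y\wedge o)$ iff $0\notin J$. Put $w\equiv(x\wedge a)\vee(y\wedge a')$, and let $n$ be even. The set $V\cap A_n$ is contained in $w$ if $n\in I$, and in $w^*$ otherwise. Likewise $V\cap A_{n+1}$ is contained in $w$ if $n+1\in J$, and in $w^*$ otherwise.

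If both sets are contained in $w$, or both in $w^*$, then (S1) shows that $V\cap B_n$ is contained in $w^{**}$ or in $w^*$, respectively. In the remaining cases every point of $V\cap B_n\cap\cl A_n\cap\cl A_{n+1}$ lies in $\cl w\cap\cl w^*$, and so outside $w^*\cup w^{**}$. By (S2) there are such points in every neighborhood of $z$. We conclude that $z\in b\to\wem(w)$ iff
\[
n\in I\iff n+1\in J
\]
for all even $n$. The last conjunct of $\nxt(x,y)$ says the same for odd $n$. Hence $z\in\nxt(x,y)$ iff $J=I+1$.
\end{proof}

\begin{proposition}\label{Prop:refute}
Suppose $M$ is not recurrent, let $\rk$ be as in Lemma \ref{Lem:rank}, and let $\alpha\equiv\rk c_0$. If $X$ has an $\alpha$-scaffold then $\Phi_M$ is not valid in $\OO X$.
\end{proposition}

\begin{proof}
Put $Z_c\equiv Z^{(\rk c)}$ if $c$ is reachable from $c_0$, and $Z_c\equiv\emptyset$ otherwise. For each state $s$ let $u_s$ be the open set which (S4) provides for the family $Z_{(s,m,n)}$. The set
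\[
Z_s(I,J)\equiv\bigcup_{m\in I,\,n\in J}Z_{(s,m,n)}
\]
is closed, since it is either empty or equal to its term of least rank. The complement of $d_s(x,v)$ is $Z\cap\cl(u_s\cap x\cap v)$. So if $x$ and $v$ represent $I$ and $J$ on $V$, for counters $1$ and $2$ respectively, then
\begin{equation}\label{Eq:d}
V\smallsetminus d_s(x,v)=V\cap Z_s(I,J).
\end{equation}

We check that each axiom has value $X$. By Lemma \ref{Lem:nabla}(3) we have $e_\beta=X\smallsetminus Z^{(\beta)}$, and $Z$ is scattered, so $\scat(e)=X$ by Proposition \ref{Prop:sc}. For \eqref{Eq:total}, let $z\in\set_i(x)$ and $z\notin e$. By Lemma \ref{Lem:meaning}, $x$ represents some $I$ at $z$, and $z\in\nxt_i(x,A^i_{I+1})$.

Next consider \eqref{Eq:rule}, say for an instruction $(s,1,\sigma,s')$; counter $2$ is treated in the same way. Let $z$ lie in $\step_1^\sigma(x,y)$ and in $\set_2(v)$, but not in $d_s(x,v)$. We must show that $z\notin d^\sharp_{s'}(y,v)$. Since $z\in Z$, Lemma \ref{Lem:meaning} provides an open neighborhood $V$ of $z$ on which $x$, $y$, and $v$ represent sets $I$, $I'$, and $J$. According as $\sigma$ is $+$, $-$, or $0$, we have
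\[
I'=I+1,\qquad I=I'+1,\qquad\text{or}\qquad I=I'=\{0\}.
\]
By \eqref{Eq:d} there is a configuration $c=(s,m,n)$ with $m\in I$, $n\in J$, and $z\in Z_c$; in particular $c$ is reachable. In all three cases the instruction is available at $c$ and leads to some $c'=(s',m',n)$ with $m'\in I'$. By \eqref{Eq:d} again, the complement of $d_{s'}(y,v)$ contains $V\cap Z_{c'}$. Since $\rk c'\le\rk c$ we have $z\in Z_{c'}$, and so $z\notin d_{s'}(y,v)$. If $s'=s_0$ then $\rk c'<\rk c$, so $z$ is a non-isolated point of $Z_{c'}$, and $z\notin\nabla d_{s'}(y,v)$ by Lemma \ref{Lem:nabla}(3).

Thus $H_M=X$. But $\start\le d_{s_0}(o_1,o_2)$ by Lemma \ref{Lem:meaning}(2), and by \eqref{Eq:d} the latter set misses $Z_{c_0}=Z^{(\alpha)}\neq\emptyset$.
\end{proof}

\subsection{A scaffold in Euclidean space}

Here (S3) comes from convexity.

\begin{proposition}\label{Prop:euclid}
For every $\alpha<\omega_1$ there is an $\alpha$-scaffold in $\RR^4$.
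\end{proposition}

\begin{proof}
Write points as $(t,\rho,\xi_1,\xi_2)$, and identify $\RR$ with the axis $\rho=\xi_1=\xi_2=0$. Every countable ordinal embeds in $\RR$, so we may take $Z$ to be a copy on the axis of the compact ordinal space $\omega^\alpha+1$. It is closed and scattered, and $Z^{(\alpha)}$ is a singleton. Put
\[
A^i_n\equiv\{n\rho<\xi_i<(n+1)\rho\},\qquad B^i_n\equiv\{n\rho<\xi_i<(n+2)\rho\}.
\]
These are convex open subsets of the half space $\rho>0$. Condition (S1) is clear, and (S2) is witnessed by the points with $\rho>0$ and $\xi_i=(n+1)\rho$. For (S3) let $V\subseteq U$ be an open ball about $z$; each $V\cap A^i_n$ is convex, hence connected.

For (S4) put
\[
u\equiv\bigcup_{m,n}\bigl\{(t,\rho,\xi_1,\xi_2)\in A^1_m\cap A^2_n:\dist(t,Z_{m,n})<\rho\bigr\},
\]
where the distance to the empty set is infinite. A point $t\in Z_{m,n}$ is the limit, as $\rho\to0^+$, of the points $(t,\rho,(m+\frac12)\rho,(n+\frac12)\rho)\in u\cap A^1_m\cap A^2_n$. Conversely, let $F\equiv\bigcup_{m\in I,\,n\in J}Z_{m,n}$. Every point of $u\cap A^1_I\cap A^2_J$ satisfies $\dist(t,F)<\rho$, so a point of the axis in the closure of this set lies in $\cl F$.
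\end{proof}

\subsection{A scaffold in a $P$-space}

A $P$-space has no nontrivial connected subsets. We obtain (S3) instead from the classical fact that suitable subsets of a large product depend on few coordinates, combined with the fact that countably many neighborhoods of a point may be intersected.

In this subsection a \emph{cube} is a set $2^\Lambda$ with the topology whose basic open sets prescribe the values of countably many coordinates. Cubes and their subspaces are $P$-spaces.

\begin{lemma}\label{Lem:cube}
The closure of an open subset $O$ of a cube depends on at most $\mathfrak c$ coordinates.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, a family of pairwise disjoint nonempty basic open sets has size at most $\mathfrak c$ \cite[VII, 6.10]{Ku}. The union $O_0$ of a maximal such family within $O$ is dense in $O$ and depends on at most $\mathfrak c$ coordinates. Switching any of the other coordinates is a homeomorphism which preserves $O_0$, and therefore preserves $\cl O_0=\cl O$.
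\end{proof}

For a point $y$ of a cube $2^\kappa$ with $\kappa\ge\omega_1$, let $\lev y$ be the least $\beta<\omega_1$ with $y(\beta)=1$, if there is one.

\begin{lemma}\label{Lem:scattered}
For every $\alpha<\omega_1$ the cube $2^{\omega_1}$ has a closed scattered subset $Y$ with $Y^{(\alpha)}\neq\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, taking $Y=\{0\}$ for $\alpha=0$. The sets $N_\gamma\equiv\{y:\lev y=\gamma\}$, $\gamma<\omega_1$, are clopen copies of $2^{\omega_1}$ which partition the complement of $\{0\}$. Each neighborhood of $0$ contains all but countably many of them. For $\alpha>0$, place in each $N_\gamma$ a closed scattered set whose $\beta$th derivative is nonempty for some $\beta<\alpha$, using every $\beta<\alpha$ uncountably often. Let $Y$ be the union of these sets and $\{0\}$. It is closed and scattered, and $0\in Y^{(\beta+1)}$ for all $\beta<\alpha$.
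\end{proof}

\begin{proposition}\label{Prop:pspace}
For every $\alpha<\omega_1$ there is a $P$-space with an $\alpha$-scaffold.
\end{proposition}

\begin{proof}
Let $\kappa\equiv\mathfrak c^+$. Consider the cube whose points are the triples $(y,\xi^1,\xi^2)$, where $y\in2^{\omega_1}$ and $\xi^i=(\xi^i_n)_{n\in\omega}$ with $\xi^i_n\in2^\kappa$. We call the coordinates of $\xi^i_n$ the \emph{block} $(i,n)$, and put $\supp\xi^i\equiv\{n:\xi^i_n\neq0\}$. Let $X$ be the subspace of points for which each $\supp\xi^i$ is contained in a pair of consecutive integers. With $Y$ as in Lemma \ref{Lem:scattered}, put
\[
Z\equiv Y\times\{0\}\times\{0\},\qquad
A^i_n\equiv X\cap\{\xi^i_n\neq0\text{ and }\xi^i_{n+1}\neq0\},\qquad
B^i_n\equiv X\cap\{\xi^i_{n+1}\neq0\}.
\]
Then $B^i_n$ is the union of $A^i_n$, $A^i_{n+1}$, and the set $W$ of points of $X$ with $\supp\xi^i=\{n+1\}$. A basic neighborhood leaves some coordinate of every block free. Switching one such coordinate to $1$, we see that $Z\subseteq\cl W$ and $W\subseteq\cl A^i_n\cap\cl A^i_{n+1}$. This gives (S1) and (S2).

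We verify (S3) for $i=1$, the other case being symmetric. We may assume that $U$ is basic. Fix $m$, and put $O\equiv x\cap U\cap A^1_m$ and $O'\equiv x'\cap U\cap A^1_m$. We claim that $z\notin\cl O\cap\cl O'$. Suppose otherwise. The set $A^1_m$ is covered by the closed subcubes
\[
Q_n\equiv\bigl\{\supp\xi^1\subseteq\{m,m+1\}\text{ and }\supp\xi^2\subseteq\{n,n+1\}\bigr\},\qquad n\in\omega.
\]
Since $X$ is a $P$-space, there are $n$ and $n'$ such that $z$ lies in both $\cl(O\cap Q_n)$ and $\cl(O'\cap Q_{n'})$. By Lemma \ref{Lem:cube}, each of these closures depends, within its subcube, on at most $\mathfrak c$ coordinates. In each of the blocks $(1,m)$ and $(1,m+1)$ choose a coordinate on which neither closure depends and which is left free by $U$, and switch $z$ to $1$ at these two coordinates. The resulting point still lies in both closures, and it lies in $U\cap A^1_m$. This is impossible, for $U\cap A^1_m$ is the union of the disjoint open sets $O$ and $O'$. The claim provides a neighborhood $V_m\subseteq U$ of $z$ which misses $O$ or $O'$. Then $V\equiv\bigcap_m V_m$ is a neighborhood of $z$ as required.

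For (S4), identify $Z$ with $Y$. Let $u$ consist of the points $(y,\xi^1,\xi^2)$ which lie in some $A^1_m\cap A^2_n$ and are such that $\beta\equiv\lev\xi^1_m$ is defined and $y$ agrees below $\beta$ with a member of $Z_{m,n}$. This set is open. Given $z\in Z_{m,n}$ and a basic neighborhood of $z$, switch one free coordinate in each of the blocks $(1,m)$, $(1,m+1)$, $(2,n)$, and $(2,n+1)$, choosing the first of them below $\omega_1$. The result lies in $u\cap A^1_m\cap A^2_n$. Conversely, suppose $z\in Z$ is not in the closure of $F\equiv\bigcup_{m\in I,\,n\in J}Z_{m,n}$. For some $\beta<\omega_1$, no member of $F$ agrees with $z$ below $\beta$. The points for which $y$ agrees with $z$ below $\beta$, and every $\xi^1_m$ vanishes below $\beta$, then form a neighborhood of $z$ which misses $u\cap A^1_I\cap A^2_J$.
\end{proof}

With this proposition all parts of Theorem \ref{Thm:main} have been established.

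\section{Consequences}\label{Sec:apps}

\subsection{Incompleteness and non-axiomatizability}

\begin{theorem}\label{Thm:hard}
Let $\mathcal K$ be a class of frames. Suppose either that some member of $\mathcal K$ has $\OO\RR^4$ as an open quotient, or that $\mathcal K$ contains the topologies of all $P$-spaces. Then $\Log\mathcal K$ is $\Sigma^1_1$-hard, and so is its fragment in the connectives $\to$ and $\forall$.
\end{theorem}

\begin{proof}
By Theorem \ref{Thm:main} and Remark \ref{Rem:values}(2), $\Phi_M\in\Log\mathcal K$ iff $M$ is recurrent. Now apply Theorem \ref{Thm:rec} and Remark \ref{Rem:values}(3).
\end{proof}

\begin{corollary}
The logic of each of the following classes is $\Sigma^1_1$-hard: all frames, the completely regular frames, the regular Lindel\"of frames, the zero-dimensional frames, the $P$-frames, and the topologies of all spaces, of all metrizable spaces, and of all compact Hausdorff spaces.
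\end{corollary}

\begin{proof}
Each class contains the topology of the $4$-sphere or the topologies of all $P$-spaces.
\end{proof}

\begin{corollary}
Let $T$ be a $\Pi^1_1$ set of sentences, all valid in $\OO\RR^4$. Then some sentence valid in every frame does not belong to $T$. In particular, $\mathrm{IPC}^2$ is incomplete for complete Heyting algebras and for topological spaces, and no recursively enumerable set of sound axioms can be added to make it complete.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{Thm:main} would show that $M$ is recurrent iff $\Phi_M\in T$, and the set of recurrent machines would be $\Pi^1_1$.
\end{proof}

\subsection{Complete modal algebras}

A \emph{complete modal algebra} is a complete boolean algebra with an operator $\Box$ preserving finite meets. It interprets the classical modal language with propositional quantifiers, which again range over all elements. Holliday \cite{Ho} proved that the natural quantified extension of $\mathbf{S5}$ is complete for such algebraic semantics. Nothing of the kind holds for $\mathbf{S4}$ or any weaker normal logic. The next result extends the non-axiomatizability theorem of \cite{K2} from topological spaces to classes of algebras which need not be atomic.

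\begin{corollary}
Suppose a class of complete modal algebras contains the power set of $\RR^4$ with its interior operator. Then the set of propositionally quantified sentences valid in the class is $\Sigma^1_1$-hard.
\end{corollary}

\begin{proof}
Let $\tau\equiv\forall p\,(\Box p\to(p\wedge\Box\Box p))$ and $\gamma\equiv\tau\wedge\Box\tau$. Obtain $\varphi^\Box$ from $\varphi$ by prefixing $\Box$ to each subformula which is a variable, an implication, or a universal formula. We show that $\gamma\to\Phi_M^\Box$ is valid in the class iff $M$ is recurrent.

In any complete modal algebra, the instance $p=\tau$ gives $\gamma\le\Box\tau\wedge\Box\Box\tau=\Box\gamma$. Hence $b\mapsto\gamma\wedge b$ is a complete boolean surjection onto ${\downarrow}\gamma$ which carries $\Box$ to the operator $\iota(a)\equiv\gamma\wedge\Box a$. Since $\gamma\le\tau$, this is an interior operator on ${\downarrow}\gamma$. Its fixed points form a frame $L$, whose joins and finite meets are the boolean ones, and whose implications and infima are the interiors of the boolean ones. Every element of $L$ has the form $\iota(\gamma\wedge b)$. An induction on $\varphi$ therefore shows that $\gamma\wedge\varphi^\Box(b_1,\dots,b_k)$ is the value in $L$ of $\varphi$ at the elements $\iota(\gamma\wedge b_j)$.

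If $M$ is recurrent then $\Phi_M$ is valid in $L$, so $\gamma\le\Phi_M^\Box$. If not, consider the power set of $\RR^4$. There $\gamma=\top$ and $L=\OO\RR^4$, so $\gamma\to\Phi_M^\Box$ fails by Theorem \ref{Thm:main}.
\end{proof}

\subsection{Two questions}

We have proved a lower bound but not a matching upper bound. Validity in all frames can be expressed in full second order logic, and for Kripke frames that bound is attained \cite{K1}. Our method does not decide where between these bounds the logic of frames lies.

\begin{question}
Is the set of sentences valid in all frames $\Sigma^1_1$?
\end{question}

The dimension in Theorem \ref{Thm:main} cannot be lowered to $1$. The lattice of closed subsets of the line has a decidable first order theory \cite{Ra}, and so $\Log\{\OO\RR\}$ is decidable.

\begin{question}
Is $\Log\mathcal K$ $\Sigma^1_1$-hard whenever $\mathcal K$ contains $\OO\RR^2$?
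\end{question}

\begin{thebibliography}{99}

\bibitem{AH} R. Alur and T. A. Henzinger, \emph{A really temporal logic}, J. ACM \textbf{41} (1994), 181--204.

\bibitem{BHW} R. N. Ball, A. W. Hager, and J. Walters-Wayland, \emph{Pointfree pointwise suprema in unital archimedean $\ell$-groups}, J. Pure Appl. Algebra \textbf{219} (2015), 4793--4815.

\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{Es} L. Esakia, \emph{The modalized Heyting calculus: a conservative modal extension of the intuitionistic logic}, J. Appl. Non-Classical Logics \textbf{16} (2006), 349--366.

\bibitem{EJP} L. Esakia, M. Jibladze, and D. Pataraia, \emph{Scattered toposes}, Ann. Pure Appl. Logic \textbf{103} (2000), 97--107.

\bibitem{Gr} A. Grzegorczyk, \emph{Undecidability of some topological theories}, Fund. Math. \textbf{38} (1951), 137--152.

\bibitem{HPS} D. Harel, A. Pnueli, and J. Stavi, \emph{Propositional dynamic logic of nonregular programs}, J. Comput. System Sci. \textbf{26} (1983), 222--243.

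\bibitem{Ho} W. H. Holliday, \emph{A note on algebraic semantics for S5 with propositional quantifiers}, Notre Dame J. Formal Logic \textbf{60} (2019), 311--332.

\bibitem{Jo} P. T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem{K1} P. Kremer, \emph{On the complexity of propositional quantification in intuitionistic logic}, J. Symbolic Logic \textbf{62} (1997), 529--544.

\bibitem{K2} P. Kremer, \emph{Propositional quantification in the topological semantics for S4}, Notre Dame J. Formal Logic \textbf{38} (1997), 295--313.

\bibitem{K3} P. Kremer, \emph{Completeness of second-order propositional S4 and H in topological semantics}, Rev. Symb. Log. \textbf{11} (2018), 507--518.

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Li} T. Litak, \emph{Modal incompleteness revisited}, Studia Logica \textbf{76} (2004), 329--342.

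\bibitem{PP} J. Picado and A. Pultr, \emph{Frames and Locales: Topology without Points}, Birkh\"auser, 2012.

\bibitem{Ra} M. O. Rabin, \emph{Decidability of second-order theories and automata on infinite trees}, Trans. Amer. Math. Soc. \textbf{141} (1969), 1--35.

\bibitem{Ro} H. Rogers, Jr., \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem{Si} H. Simmons, \emph{An algebraic version of Cantor--Bendixson analysis}, in: Categorical Aspects of Topology and Analysis, Lecture Notes in Math. \textbf{915}, Springer, 1982, 310--323.

\bibitem{Sk} D. Skvortsov, \emph{Non-axiomatizable second order intuitionistic propositional logic}, Ann. Pure Appl. Logic \textbf{86} (1997), 33--46.

\bibitem{So} S. K. Sobolev, \emph{The intuitionistic propositional calculus with quantifiers}, Mat. Zametki \textbf{22} (1977), 69--76.

\bibitem{SU} M. H. S{\o}rensen and P. Urzyczyn, \emph{Lectures on the Curry--Howard Isomorphism}, Elsevier, 2006.

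\end{thebibliography}

\end{document}
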